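\documentclass[a4paper,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Con}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Harada's block conjecture and wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Harada conjectured in 1981 that a set $J$ of irreducible characters of a finite group is a union of $p$-blocks whenever $\sum_{\chi\in J}\chi(1)\chi$ vanishes on the $p$-singular elements. We prove that the conjecture passes from any group $H$ to the wreath product $H\wr K$, provided the permutation group $K$ is nilpotent or has odd order. For a block of $H$ of positive defect we obtain much more freedom in the choice of $K$. In particular, $K$ can be any regular permutation group, and it can be completely arbitrary if the irreducible Brauer characters of the block are liftable. The conjecture in its full generality is not settled here.
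\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. For $J\subseteq\Irr(G)$ put
\[\rho_J:=\sum_{\chi\in J}\chi(1)\chi.\]
We call $J$ \emph{regular} if $\rho_J$ vanishes on all $p$-singular elements. Equivalently, the central idempotent of $\CC G$ belonging to $J$ is supported on $p$-regular elements. Every union of $p$-blocks is regular. Harada~\cite{Harada} proposed the converse, which appears again as Conjecture~I in \cite{Harada2}.

\begin{Con}[Harada]
Every regular subset of $\Irr(G)$ is a union of $p$-blocks.
\end{Con}

We say that the conjecture holds for a block $B$ if $\varnothing$ and $\Irr(B)$ are the only regular subsets of $\Irr(B)$. It holds for $G$ if and only if it holds for all blocks of $G$. The following cases are known (see \cite{Ikeda,Miyamoto} for details and further references):
\begin{enumerate}[(1)]
\item blocks with cyclic defect groups (Harada~\cite{Harada});
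\item $p$-solvable groups (Kiyota--Okuyama~\cite{KO});
\item groups with dihedral, semidihedral or quaternion Sylow $2$-subgroups for $p=2$, and groups with Sylow $3$-subgroups of order $9$ for $p=3$;
\item the groups $\PSL_2(q)$, and the groups $\operatorname{PSp}_4(q)$ and $G_2(q)$ with $\gcd(q,2p)=1$;
\item\label{lift} blocks all of whose irreducible Brauer characters lift to ordinary characters;
\item groups with an abelian Sylow $p$-subgroup whose normalizer is a strongly $p$-embedded Frobenius group (Miyamoto~\cite{Miyamoto}).
\end{enumerate}
Most of these results depend on information about the decomposition matrix. A reduction to simple groups would have to deal with groups that permute several isomorphic direct factors, and we are not aware of any earlier result of this kind. The difficulty is that a regular set of a wreath product does not restrict to a regular set of the base group. It only gives rise to a function with fractional values.

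We do not prove the conjecture in general. Our main result shows that it is inherited by a large class of wreath products. No assumption on the decomposition matrix of the base group is needed.

\begin{Thm}\label{main}
Let $H$ be a finite group which satisfies Harada's Conjecture for the prime $p$. Let $K\le S_n$ be nilpotent or of odd order. Then $H\wr K$ satisfies Harada's Conjecture for $p$.
\end{Thm}

The theorem can be iterated, and $|K|$ may be divisible by $p$. Starting from a group with cyclic Sylow $p$-subgroups such as $H=S_p$, we obtain groups which are not $p$-solvable and whose Sylow $p$-subgroups have arbitrarily large rank and derived length.

For blocks of positive defect only the bottom layer of $K$ matters. Let $c(g)$ be the number of cycles of a permutation $g$, including fixed points. We call $P\le\Sym(\Delta)$ \emph{sparse} if
\begin{equation}\label{sparse}
\sum_{\langle g\rangle}2^{\,c(g)+1-|\Delta|}<1,
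\end{equation}
where the sum runs over the subgroups of prime order of $P$. For instance, $P$ is sparse if all non-trivial elements move at least $s$ points and $|P|\le2^{s/2-1}$. To avoid confusion with $p$-blocks, blocks of imprimitivity will be called \emph{cells}. A whole orbit counts as a cell.

\begin{Thm}\label{cells}
Let $b$ be a $p$-block of $H$ of positive defect which satisfies Harada's Conjecture. Let $K\le S_n$ be transitive. Suppose that $K$ has a cell $\Delta$ with $|\Delta|>1$ such that the group induced on $\Delta$ has order $2$, has odd order or is sparse. Then Harada's Conjecture holds for the unique block of $H\wr K$ covering $b^{\otimes n}$.
\end{Thm}

There is no condition on the action of $K$ on the set of translates of $\Delta$. A subgroup of prime order is a cell for the regular action. Hence, Theorem~\ref{cells} applies to the standard wreath product of $H$ with an arbitrary finite group $K$, even if the conjecture is unknown for $K$ itself.

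Our last result removes all restrictions on $K$ for the blocks in \eqref{lift}. By the Fong--Swan theorem, it applies in particular when $H$ is $p$-solvable.

\begin{Thm}\label{liftable}
Let $b$ be a $p$-block of $H$ of positive defect such that every $\varphi\in\IBr(b)$ lifts to an ordinary character. Then for every $K\le S_n$, Harada's Conjecture holds for the unique block of $H\wr K$ covering $b^{\otimes n}$.
\end{Thm}

The uniqueness of the block in Theorems~\ref{cells} and~\ref{liftable} will come out of the proofs.

\section{Proofs}

We fix a maximal ideal over $p$ in the ring of algebraic integers and call the elements of the corresponding local ring \emph{$p$-integral}. We use the following standard facts from \cite[Chapters~2 and~3]{Navarro}.
\begin{itemize}
\item A set $J\subseteq\Irr(G)$ is a union of blocks if and only if all values of $\rho_J/|G|$ are $p$-integral.
\item The projective indecomposable characters $\Phi_\varphi$ form a basis of the space of class functions vanishing on $p$-singular elements. In particular, this space is closed under taking block components.
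\item An irreducible character vanishes on all $p$-singular elements if and only if it has defect $0$.
\end{itemize}
For a block $b$ of $H$ we define
\[W(b):=\Bigl\{u\colon\Irr(b)\to\CC\;:\;\sum_{\alpha\in\Irr(b)}u(\alpha)\alpha(1)\alpha\text{ vanishes on $p$-singular elements}\Bigr\}.\]
This vector space contains the constant functions. Harada's Conjecture for $b$ says that every function in $W(b)$ with values in $\{0,1\}$ is constant. If $b$ has positive defect, then $|\Irr(b)|\ge2$ and no function in $W(b)$ is supported on exactly one character.

Let $K\le S_n$, $N:=H^n$ and $G:=H\wr K=N\rtimes K$. We regard $\theta=(\theta_1,\ldots,\theta_n)\in\Irr(N)$ as a \emph{coloring} of $\{1,\ldots,n\}$ by irreducible characters of $H$. Let $K_\theta$ be its stabilizer. If $g\in K_\theta$, then $\theta$ has a constant value $\theta_\Gamma$ on each cycle $\Gamma$ of $g$. Recall from \cite[Section~4.3]{JK} that $\theta$ extends to $NK_\theta$ via
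\[\widetilde\theta(yg)=\prod_\Gamma\theta_\Gamma(y_\Gamma)\qquad(y\in N,\ g\in K_\theta),\]
where $y_\Gamma\in H$ is the cycle product of $yg$ along $\Gamma$. The map $\mu\mapsto(\widetilde\theta\mu)^G$ is a bijection from $\Irr(K_\theta)$ to $\Irr(G|\theta)$.

From now on let $J\subseteq\Irr(G)$ be regular. Put $J_\theta:=\{\mu\in\Irr(K_\theta):(\widetilde\theta\mu)^G\in J\}$ and
\[\gamma_\theta:=\frac1{|K_\theta|}\sum_{\mu\in J_\theta}\mu(1)\mu.\]
We extend $\gamma_\theta$ by zero to a function on $K$. The induction formula and the orthogonality relations give
\begin{gather}
\rho_J(yg)=|K|\sum_{\theta\,:\,g\in K_\theta}\theta(1)\gamma_\theta(g)\widetilde\theta(yg)\qquad(y\in N,\ g\in K),\label{rho}\\
\sum_{g\in K}|\gamma_\theta(g)|^2=\gamma_\theta(1),\qquad\gamma_{k\theta}(kgk^{-1})=\gamma_\theta(g)\quad(k\in K).\label{parseval}
\end{gather}

\begin{Lem}\label{relation}
Let $g\in K_\theta$.
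\begin{enumerate}[(i)]
\item If $g$ is $p$-singular, then $\gamma_\theta(g)=0$.
\item Let $\Gamma$ be a cycle of $g$ and $b$ a block of $H$. For $\alpha\in\Irr(b)$ let $\theta[\alpha]$ arise from $\theta$ by giving all points of $\Gamma$ the color $\alpha$. Then the function $\alpha\mapsto\alpha(1)^{|\Gamma|-1}\gamma_{\theta[\alpha]}(g)$ lies in $W(b)$.
\end{enumerate}
\end{Lem}
\begin{proof}
As $y$ runs through $N$, the cycle products of $yg$ take arbitrary values in $H$, independently of each other. Hence, the functions $y\mapsto\widetilde\theta(yg)$, where $\theta$ is fixed by $g$, are linearly independent. If $g$ is $p$-singular, then so is every element of $Ng$, and (i) follows from \eqref{rho}.

Now suppose that $y_\Gamma=x$ is $p$-singular. The component of $yg$ in $H\wr\Sym(\Gamma)$ has order $|\Gamma|\,|\langle x\rangle|$. So $yg$ is $p$-singular, whatever the other cycle products are. By varying those in \eqref{rho}, we obtain
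\[\sum_{\alpha\in\Irr(H)}\gamma_{\theta[\alpha]}(g)\,\alpha(1)^{|\Gamma|}\alpha(x)=0.\]
Taking the component in $b$ yields (ii).
\end{proof}

Next we fix blocks $b_1,\ldots,b_n$ of $H$ and consider only colorings in
\[\Theta:=\Irr(b_1)\times\ldots\times\Irr(b_n).\]
Let $A\le K$ be the stabilizer of $(b_1,\ldots,b_n)$. Then $K_\theta\le A$ for all $\theta\in\Theta$. Let $\Omega$ be the set of all $i$ such that $b_i$ has positive defect. This set is $A$-invariant, and the colors outside $\Omega$ are the same for all $\theta\in\Theta$. For the rest of this section we assume that Harada's Conjecture holds for $b_i$ whenever $i\in\Omega$.

\begin{Lem}\label{choice}
Let $g\in A$ and let $\Sigma\subseteq\Omega$ be a union of cycles of $g$. Let $f$ be a non-zero function on the $g$-invariant colorings of $\Sigma$, which is a linear combination of functions $\sigma\mapsto\gamma_{(\sigma,\tau)}(g)$ for fixed $g$-invariant colorings $\tau$ of the complement of $\Sigma$. Suppose that some cycles in $\Sigma$ have been colored such that the partial coloring extends to a point of the support of $f$. Then any further cycle can be colored in at least two ways such that this property is preserved. In particular, the coloring can be completed inside the support of $f$ without any further use of a given color $\beta$.
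\end{Lem}
\begin{proof}
Choose an extension $\sigma$ with $f(\sigma)\ne0$, and let $\Gamma$ be a further cycle, say $i\in\Gamma$. By Lemma~\ref{relation}, the function $\alpha\mapsto\alpha(1)^{|\Gamma|-1}f(\sigma[\alpha])$ is a non-zero element of $W(b_i)$. Since $b_i$ has positive defect, its support has at least two elements. The last claim follows by coloring one cycle after another.
\end{proof}

The next lemma explains how the conjecture for $H$ enters.

\begin{Lem}\label{slice}
Let $i\in\Omega$ and let $\theta'$ be a coloring of the points different from $i$. Let $M\le A$ fix $i$ and $\theta'$. For $\mu\in\Irr(M)$ and $\alpha\in\Irr(b_i)$ put
\[u_\mu(\alpha):=\frac1{\mu(1)}\sum_{g\in M}\gamma_{(\alpha,\theta')}(g)\overline{\mu(g)}.\]
\begin{enumerate}[(i)]
\item We have $u_\mu\in W(b_i)$.
\item If $K_{(\alpha,\theta')}=M$, then $u_\mu(\alpha)\in\{0,1\}$. If $|K_{(\alpha,\theta')}:M|=2$, then $u_\mu(\alpha)\in\{0,\frac12,1\}$.
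\item If all $u_\mu$ take values in $\{0,1\}$, then the restriction of $\gamma_{(\alpha,\theta')}$ to $M$ does not depend on $\alpha$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) is Lemma~\ref{relation} for $\Gamma=\{i\}$. For $\theta=(\alpha,\theta')$ we have
\[u_\mu(\alpha)=\sum_{\nu\in J_\theta}\frac{\nu(1)[\nu_M,\mu]}{|K_\theta:M|\,\mu(1)}.\]
If $K_\theta=M$, only $\nu=\mu$ can contribute, and it contributes $1$. If $|K_\theta:M|=2$, then either $\mu$ has two extensions, each of which can contribute $\frac12$, or $\mu$ induces to an irreducible character, which can contribute $1$. This proves (ii). In (iii), every $u_\mu$ is constant by the conjecture for $b_i$. The numbers $u_\mu(\alpha)$ determine the class function $\gamma_{(\alpha,\theta')}$ on $M$.
\end{proof}

Counting over subgroups of prime order is a familiar way to find colorings with trivial stabilizer, see Gluck~\cite{Gluck} and Cameron--Neumann--Saxl~\cite{CNS}. We need a version in which the available colors depend on earlier choices and one point stays uncolored.

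\begin{Lem}\label{random}
Let $P\le\Sym(\Delta)$ be sparse and $i\in\Delta$. Suppose that the points of $\Delta\setminus\{i\}$ are colored one after another, where at each step two colors are available, possibly depending on the earlier choices. Then the choices can be made such that, for every color of $i$, the resulting coloring of $\Delta$ has trivial stabilizer in $P$.
\end{Lem}
\begin{proof}
Make each choice uniformly at random. If the conclusion fails, then there exists $g\in P$ of prime order such that the coloring is constant on $\Gamma\setminus\{i\}$ for every cycle $\Gamma$ of $g$. For a given $g$, this forces at least $|\Delta|-c(g)-1$ points to repeat the color of a specified earlier point. Each repetition has conditional probability at most $\frac12$. By \eqref{sparse}, the probability of failure is less than $1$.
\end{proof}

\begin{Lem}\label{odd}
Every primitive permutation group $P$ of odd order is sparse.
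\end{Lem}
\begin{proof}
We may assume that $P\ne1$. By the Feit--Thompson theorem, $P$ is an affine group of degree $m=r^d$ for an odd prime $r$, and a point stabilizer $P_0$ is an irreducible subgroup of $\GL_d(r)$. For $m=3$ and $m=5$, the group $P$ is cyclic and the sum in \eqref{sparse} equals $\frac12$ and $\frac18$ respectively. For $m=7$ we have $P\le C_7\rtimes C_3$, and the sum is at most $2^{-5}+7\cdot2^{-3}<1$. The degree $m=9$ does not occur, since subgroups of odd order in $\GL_2(3)$ are $3$-groups.

In general, an element $g\in P$ of prime order fixes at most $m/r$ points, and its other cycles have length at least $3$. Thus, $m-c(g)\ge\frac23(m-m/r)$. As $P$ has fewer than $|P|/2$ subgroups of prime order, it suffices to check that
\[|P|\le2^{\frac23(m-m/r)}.\]
For prime degrees $m\ge11$ this follows from $|P|\le m(m-1)/2$. For $m=25$ we have $|P|\le25\cdot15<2^{13}$. For $m=27$, the order of $P_0$ divides $27\cdot13$ and $P_0$ has no non-trivial normal $3$-subgroup. So its Fitting subgroup has order $13$, which gives $|P_0|\le39$ and $|P|<2^{12}$. For $m=49$ we have $|P|\le49^3<2^{28}$. In all remaining cases $m\ge81$, and
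\[|P|\le m^{1+d}\le m^{1+\log_3m}<2^{4m/9}.\qedhere\]
\end{proof}

The following proposition is the key step.

\begin{Prop}\label{key}
Let $\Delta\subseteq\Omega$ be a cell of $A$, and let $P$ be the group induced on $\Delta$. Suppose that $|\Delta|\le2$ or $P$ is sparse. If $|\Delta|=1$, suppose in addition that $A$ fixes $\Delta$. Let $L$ be the pointwise stabilizer of $\Delta$ in $A$. Then for $\theta\in\Theta$ the following hold:
\begin{enumerate}[(i)]
\item For $h\in L$, the value $\gamma_\theta(h)$ does not depend on the colors of $\theta$ on $\Delta$.
\item For $g\in A\setminus L$ we have $\gamma_\theta(g)=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
All points of $\Delta$ carry the same block $b$. We write $\theta=(\eta,\tau)$, where $\eta$ colors $\Delta$ and $\tau$ colors the complement. Let $L_\tau$ be the stabilizer of $\tau$ in $L$. Then $K_\theta\cap L=L_\tau$ for every $\eta$. If $|\Delta|=1$, then $L=A$ and the claim follows from Lemma~\ref{slice}. So let $|\Delta|>1$. We will use the following observation repeatedly:
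\begin{equation}\label{mark}
\text{If some color occurs in $\eta$ but not in $\tau$, then $K_\theta$ stabilizes $\Delta$.}
\end{equation}
Indeed, every element of $K_\theta$ then maps a point of $\Delta$ into $\Delta$.

\emph{Proof of \textup{(i)} for sparse $P$.}
Suppose that there are $h\in L$, $i\in\Delta$ and $\alpha_1,\alpha_2\in\Irr(b)$ such that
\[f(\theta'):=\gamma_{(\alpha_1,\theta')}(h)-\gamma_{(\alpha_2,\theta')}(h)\]
is a non-zero function on the colorings $\theta'$ of the points different from $i$. Each point of $\Delta\setminus\{i\}$ is a cycle of $h$. By Lemmas~\ref{choice} and~\ref{random}, we can color these points such that the partial coloring extends to the support of $f$, and such that the stabilizer in $P$ is trivial for every color of $i$.

Let $\beta$ be one of the colors used so far. It does not occur outside $\Omega$, since $b$ has positive defect. By Lemma~\ref{choice}, we can complete our coloring to some $\theta'$ with $f(\theta')\ne0$ such that $\beta$ does not occur in the part $\tau$ outside $\Delta$. By \eqref{mark}, $K_{(\alpha,\theta')}=L_\tau$ for all $\alpha\in\Irr(b)$. Moreover, $h\in L_\tau$ because $f(\theta')\ne0$. Now Lemma~\ref{slice} with $M=L_\tau$ gives $f(\theta')=0$, a contradiction.

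\emph{Proof of \textup{(i)} for $|\Delta|=2$.}
We write colorings in the form $(\alpha,\beta,\tau)$. Let $Y$ be the set of all $\beta\in\Irr(b)$ such that $\alpha\mapsto\gamma_{(\alpha,\beta,\tau)}(h)$ is non-constant for some $\tau$ and some $h\in L$. Some element of $A$ interchanges the two points of $\Delta$, and it normalizes $L$. By \eqref{parseval}, we obtain the same set $Y$ when the roles of the two points are reversed. Hence, it suffices to show that $Y=\varnothing$.

Note that for $\alpha,\alpha'\in\Irr(b)\setminus Y$, $\beta\in\Irr(b)$ and $h\in L$ we have
\begin{equation}\label{outside}
\gamma_{(\alpha,\beta,\tau)}(h)=\gamma_{(\alpha,\alpha',\tau)}(h)=\gamma_{(\alpha',\alpha',\tau)}(h)=\gamma_{(\alpha',\beta,\tau)}(h).
\end{equation}
Suppose that $Y\ne\varnothing$. Since $b$ has positive defect, there is a $p$-singular $x\in H$ on which some member of $Y$ does not vanish. Let $v$ be an extension of the $2$-adic valuation to the algebraic numbers. Choose $\beta\in Y$ such that $v(\beta(1)\beta(x))$ is as small as possible. This valuation is finite.

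We apply Lemma~\ref{choice} to the difference of two values of $\alpha\mapsto\gamma_{(\alpha,\beta,\tau)}(h)$, regarded as a function of $\tau$. It yields a coloring $\tau$ not involving $\beta$ and some $h\in M:=L_\tau$ such that $\alpha\mapsto\gamma_{(\alpha,\beta,\tau)}(h)$ is non-constant. By \eqref{mark},
\[K_{(\alpha,\beta,\tau)}=M\quad(\alpha\ne\beta),\qquad|K_{(\beta,\beta,\tau)}:M|\le2.\]
Let $\mu\in\Irr(M)$ and consider the function $u_\mu\in W(b)$ from Lemma~\ref{slice}. Its values lie in $\{0,1\}$, except that possibly $u_\mu(\beta)=\frac12$. By \eqref{outside}, it takes a constant value $c\in\{0,1\}$ on $\Irr(b)\setminus Y$ (put $c:=0$ if this set is empty). As $u_\mu-c\in W(b)$, we conclude that
\[\sum_{\alpha\in Y}\bigl(u_\mu(\alpha)-c\bigr)\alpha(1)\alpha(x)=0.\]
If $u_\mu(\beta)=\frac12$, then the summand for $\beta$ has strictly smaller valuation than all the others. This is impossible. Therefore, all $u_\mu$ take values in $\{0,1\}$, and Lemma~\ref{slice}(iii) contradicts the choice of $\tau$ and $h$.

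\emph{Proof of \textup{(ii)}.}
There exists a coloring $\eta^*$ of $\Delta$ with trivial stabilizer in $P$. For $|\Delta|=2$ take two distinct colors, and otherwise use Lemma~\ref{random}. Let $\beta$ be a color occurring in $\eta^*$.

Suppose that $\gamma_\theta(g)\ne0$ for some $\theta=(\eta,\tau)\in\Theta$ and $g\in A\setminus L$. By Lemma~\ref{choice} with $\Sigma=\Omega$, we may assume that $\beta$ does not occur in $\theta$. Put $\theta^*:=(\eta^*,\tau)$. Then $K_{\theta^*}=L_\tau$ by \eqref{mark}, and $\gamma_\theta$ agrees with $\gamma_{\theta^*}$ on $L$ by (i). Now \eqref{parseval} shows that
\[\sum_{k\in K}|\gamma_\theta(k)|^2=\gamma_\theta(1)=\gamma_{\theta^*}(1)=\sum_{k\in L}|\gamma_{\theta^*}(k)|^2=\sum_{k\in L}|\gamma_\theta(k)|^2.\]
Thus, $\gamma_\theta$ vanishes outside $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cells}]
Let $J$ be a regular set of characters lying over $\Theta=\Irr(b)^n$. Here $A=K$ and $\Omega=\{1,\ldots,n\}$. If the group induced on $\Delta$ has odd order, we replace $\Delta$ by a minimal cell of size $>1$ inside $\Delta$. The induced group is then primitive of odd order, hence sparse by Lemma~\ref{odd}.

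So Proposition~\ref{key} applies to all translates of $\Delta$, and these cover $\Omega$. It follows that $\gamma_\theta$ is supported on the identity and that $t:=\gamma_\theta(1)$ does not depend on $\theta\in\Theta$. By \eqref{parseval}, $t^2=t$. If $t=0$, then $J=\varnothing$. If $t=1$, then $J_\theta=\Irr(K_\theta)$ for all $\theta\in\Theta$, and $J$ consists of all characters lying over $\Theta$. Since every block is a regular set, these characters form a single block, and the conjecture holds for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $J\subseteq\Irr(G)$ be regular. Fix $b_1,\ldots,b_n$ and define $\Theta$, $A$ and $\Omega$ as above. Let $A_0$ be the kernel of the action of $A$ on $\Omega$.

Every non-trivial orbit of $A$ on $\Omega$ is covered by minimal cells of size $>1$. The group induced on such a cell is primitive, and it is nilpotent or of odd order. A primitive nilpotent group has prime order. Hence, the induced group has order $2$ or is sparse by Lemma~\ref{odd}. We apply Proposition~\ref{key} to all these cells and to the fixed points of $A$ on $\Omega$. It shows that $\gamma:=\gamma_\theta$ is supported on $A_0$ and does not depend on $\theta\in\Theta$.

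Consequently, the central idempotent $\sum_g\gamma(g^{-1})g$ of $\CC K_\theta$ is a central idempotent of $\CC A_0$. By Lemma~\ref{relation}(i), it is supported on $p$-regular elements. Since $A_0$ is solvable, Harada's Conjecture holds for $A_0$ by \cite{KO}. Therefore, the values of $\gamma$ are $p$-integral.

By \eqref{rho}, the contribution of $\Theta$ to $\rho_J(yg)/|G|$ is zero unless $g\in A_0$. In that case it equals
\[\gamma(g)\prod_{i\in\Omega}\Bigl(\frac1{|H|}\sum_{\alpha\in\Irr(b_i)}\alpha(1)\alpha(y_i)\Bigr)\prod_{i\notin\Omega}\frac{\theta_i(1)}{|H|}\prod_{\Gamma\cap\Omega=\varnothing}\theta_\Gamma(y_\Gamma),\]
where $\Gamma$ runs through cycles of $g$. The factors of the first product are coefficients of block idempotents of $H$. Those of the second product are $p$-integral, because $\theta_i$ has defect $0$ for $i\notin\Omega$. The last product is an algebraic integer. Summing over all $(b_1,\ldots,b_n)$, we see that the values of $\rho_J/|G|$ are $p$-integral. Hence, $J$ is a union of blocks.
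\end{proof}

\section{Blocks with liftable Brauer characters}

The proof of Theorem~\ref{liftable} does not use the structure of $K$. It extends the use of lifts in \cite{KO,Ikeda} from the single value $\gamma_\theta(1)$ to the whole function $\gamma_\theta$.

\begin{proof}[Proof of Theorem~\ref{liftable}]
Choose a lift for every $\varphi\in\IBr(b)$, and let $\Lambda\subseteq\Irr(b)$ be the set of these lifts. We index the columns of the decomposition matrix $(d_{\alpha\lambda})$ by $\lambda\in\Lambda$. For $u\in W(b)$, the class function $\sum u(\alpha)\alpha(1)\alpha$ is a linear combination of projective indecomposable characters. Its coefficients can be read off at $\Lambda$, and we obtain
\begin{equation}\label{convex}
u(\alpha)\alpha(1)=\sum_{\lambda\in\Lambda}d_{\alpha\lambda}\,u(\lambda)\lambda(1)\qquad(\alpha\in\Irr(b)).
\end{equation}

Let $J$ be a regular set of characters lying over $\Theta:=\Irr(b)^n$, and fix $\theta\in\Theta$. Then
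\[\pi(\eta):=\prod_{i=1}^n\frac{d_{\theta_i\eta_i}\,\eta_i(1)}{\theta_i(1)}\qquad(\eta\in\Lambda^n)\]
is a probability distribution on $\Lambda^n$. For $g\in K_\theta$ we apply Lemma~\ref{relation}(ii) and \eqref{convex} to each cycle $\Gamma$ of $g$ in turn. This gives
\[\gamma_\theta(g)=\sum_\eta\pi(\eta)\gamma_\eta(g)\prod_\Gamma d_{\theta_\Gamma\eta_\Gamma}^{\,1-|\Gamma|},\]
where $\eta$ runs through the $g$-invariant elements of $\Lambda^n$ with $\pi(\eta)>0$. The decomposition numbers occurring here are positive integers. Hence,
\[|\gamma_\theta(g)|\le\sum_{\eta\in\Lambda^n}\pi(\eta)|\gamma_\eta(g)|\]
for all $g\in K$, with equality for $g=1$. Combining \eqref{parseval} with the Cauchy--Schwarz inequality, we find that
\[\gamma_\theta(1)=\sum_g|\gamma_\theta(g)|^2\le\sum_g\Bigl(\sum_\eta\pi(\eta)|\gamma_\eta(g)|\Bigr)^2\le\sum_\eta\pi(\eta)\sum_g|\gamma_\eta(g)|^2=\sum_\eta\pi(\eta)\gamma_\eta(1)=\gamma_\theta(1).\]
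So equality holds throughout. This means that $|\gamma_\theta(g)|=|\gamma_\eta(g)|$ for all $g\in K$ whenever $\pi(\eta)>0$.

Since $b$ is a block, the graph on $\Irr(b)$ which joins $\alpha$ and $\lambda$ when $d_{\alpha\lambda}\ne0$ is connected. Moreover, $d_{\lambda\lambda}=1$ for $\lambda\in\Lambda$. By changing one coordinate at a time, we conclude that $|\gamma_\theta(g)|$ does not depend on $\theta\in\Theta$. If this number is non-zero, then $g$ fixes every $\theta\in\Theta$. As $|\Irr(b)|\ge2$, this forces $g=1$. We can now finish as in the proof of Theorem~\ref{cells}.
\end{proof}

For a general block $b$, the smallest case left open is $K=S_3$ in its natural action. Here any two colors on two of the points can be repeated at the third point. The function $u_\mu$ may then have two non-integral values, or a value with denominator $3$, and the valuation argument in Proposition~\ref{key} no longer applies.

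\end{document}
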